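\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corollaryd}{Corollary D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
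\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\dens}{dens}

\begin{document}
\title[Auerbach systems and density]{Auerbach systems and the density\\ of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large a Banach space must be in order to contain an uncountable Auerbach system. We prove that density greater than $2^{\cc^+}$ is always enough, and we construct, under the Continuum Hypothesis, a space of density $2^{\cc}$ with no such system. If in addition $2^{\omega_1}=2^{\omega_2}$, the two results match and give the exact threshold. The example is a renorming of a $C(K)$-space and appears to be the first one of density above the continuum. Among renormings of $C(K)$-spaces it is as large as possible: we show in ZFC that every such space of density greater than $2^{\omega_1}$ contains an Auerbach system of cardinality $\omega_2$.
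\end{abstract}
\maketitle

\section{Introduction}
By Auerbach's lemma, every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. Day \cite{Day} found the counterpart of this fact in infinite dimensions: every infinite-dimensional Banach space contains an infinite \emph{Auerbach system}, that is, a biorthogonal system in which all vectors and all functionals have norm one. Both theorems hold for the given norm, with no loss in the constants. The search for an uncountable version of Day's theorem leads to the following question.\smallskip
\begin{center}\emph{How large must a Banach space be\\ in order to contain an uncountable Auerbach system?}\end{center}\smallskip

The first answer is due to H\'ajek, Kania, and Russo \cite{HKR}, who used Auerbach systems to build separated subsets of spheres. They proved that density greater than $\exp_3\cc=2^{2^{2^{\cc}}}$ suffices in general, and that density greater than $\omega_1$ suffices for weakly Lindel\"of determined (WLD) spaces. In the other direction, assuming the Continuum Hypothesis (CH), they renormed $c_0(\omega_1)$ so that it has no uncountable Auerbach system. Koszmider \cite{Kos} later gave an example in ZFC, of density $\cc$. As far as we know, the general problem has remained open for all densities between these two bounds.\smallskip

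One might expect the threshold to be $\cc$. No countable set of functionals separates the points of a larger space, so Mazur's technique produces in it an uncountable basic sequence, and hence an uncountable biorthogonal system (see \cite[Corollary 4.11]{HMVZ}). Moreover, Koszmider's construction depends on an injective operator into $\ell_2$, so it cannot go beyond $\cc$. The main aim of this paper is to show that this expectation is false under CH, and to prove an upper bound that the resulting example consistently attains. We begin with the upper bound.

\begin{theorema} Let $X$ be a Banach space.
\begin{enumerate}
\item If $\dens X>2^{\cc^+}$, then $X$ has a non-separable subspace with an Auerbach basis.
\item If $2^\kappa>\cc$ and $\dens X>\exp_2\kappa$, then $X$ has a subspace of density $\kappa^+$ with an Auerbach basis.
\end{enumerate}
\end{theorema}

The second clause should be compared with \cite[Corollary 3.2]{HKR}, where $\kappa\geq\cc$ and $\dens X>\exp_3\kappa$. As in that paper, the system consists of differences of vectors. The proof is in Section \ref{S:comb}.\smallskip

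A further exponential can be saved for some isomorphism classes. We stress that the norm in the next result is arbitrary.

\begin{theoremb} Let $\kappa\geq\omega_1$. A Banach space $X$ has a subspace of density $\kappa^+$ with an Auerbach basis in each of the following cases:
\begin{enumerate}
\item $X$ contains an isomorphic copy of $\ell_1(\kappa^+)$;
\item $X$ is isomorphic to a $C(K)$-space and $\dens X>2^\kappa$.
\end{enumerate}
\end{theoremb}

Theorem B is proved in Section \ref{S:var}. Our principal result is the following example, to which Section \ref{S:example} is devoted.

\begin{theoremc}[CH] There are a scattered compact space $K$ of weight $2^{\cc}$ and an equivalent norm on the real space $C(K)$ for which there is no uncountable Auerbach system.
\end{theoremc}

Together, the three theorems give an exact answer to the question above.

\begin{corollaryd} Assume {\rm CH}.
\begin{enumerate}
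\item Among the real spaces isomorphic to a $C(K)$-space, the largest density of a space without uncountable Auerbach systems is $2^{\cc}$.
\item If $2^{\omega_1}=2^{\omega_2}$, the same is true among all real Banach spaces. Thus every real Banach space of a given uncountable density contains an uncountable Auerbach system if and only if that density exceeds $2^{\cc}$.
\end{enumerate}
\end{corollaryd}

The hypotheses of (ii) hold after adding $\omega_3$ Cohen subsets of $\omega_1$ to a model of the Generalised Continuum Hypothesis (GCH). In particular, one cannot prove in ZFC that density \emph{equal} to $2^{\cc^+}$ is enough. A gap remains when $2^{\cc}<2^{\cc^+}$. Under GCH, for instance, density $\omega_2$ is not enough, density $\omega_4$ is, and we do not know about $\omega_3$. Nor do we know whether ZFC alone provides an example of density greater than $\cc$.\smallskip

Three earlier ideas enter the proof of Theorem C. From \cite[Section 5]{HKR} we take the plan of adding to each norming functional a small perturbation chosen by a CH diagonalisation. The use of jumps along a tree to locate the points where a norm is attained comes from the work of Talagrand and Haydon (see \cite{Haydon}). Finally, as in \cite{Kos}, some uncountable families are excluded because their members are nearly equal on a part of the space that the norm always detects.

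The new difficulty is that more than $\cc$ functionals cannot have distinct restrictions to a separable subspace. Hence the perturbations cannot be indexed by the coordinates, as they are in $c_0(\omega_1)$. We use only $\omega_1$ perturbations for a space of density $2^{\omega_1}$, and we design the norm so that every norming functional involves a finite, non-empty set of them, without cancellation.

\section{Notation and preliminaries}
Scalars may be real or complex, except in Sections \ref{S:tree} and \ref{S:example}, where they are real. Subspaces are closed. A \emph{norming functional} for $x\neq0$ is a $\p\in S_{X^*}$ with $\langle\p,x\rangle=\|x\|$. An Auerbach system is an \emph{Auerbach basis} of a subspace $Y$ if its vectors span a dense subset of $Y$ and its functionals separate the points of $Y$. We shall use one positive result from \cite{HKR}.

\begin{theorem}[{\cite[Theorem C(i)]{HKR}}]\label{T:WLD} If $\lambda>\omega_1$, every WLD space of density $\lambda$, and in particular every renorming of $c_0(\lambda)$, has a subspace of density $\lambda$ with an Auerbach basis.
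\end{theorem}

\subsection{Infinitary combinatorics} We write $\cc=2^\omega$, $\exp_1\kappa=2^\kappa$, and $\exp_{n+1}\kappa=2^{\exp_n\kappa}$. We use the $\Delta$-system lemma and elementary submodels as in \cite{Kunen}. By a \emph{countable model} we mean a countable elementary submodel $M$ of some large $H(\Theta)$. Recall that every countable set belonging to $M$ is a subset of $M$. Two more theorems will be needed.

\begin{theorem}[Hajnal \cite{Hajnal}]\label{T:Hajnal} Let $\lambda\geq\omega_2$ and let $S_\alpha\subseteq\lambda$ be countable for $\alpha<\lambda$. There is $H\subseteq\lambda$ with $|H|=\lambda$ such that $\beta\notin S_\alpha$ for distinct $\alpha,\beta\in H$.
\end{theorem}

\begin{theorem}[\v Sapirovski\u\i; see {\cite[Chapters 2 and 3]{Juhasz}}]\label{T:Sap} Let $\kappa$ be infinite. If a compact Hausdorff space has weight greater than $2^\kappa$, then it contains $\kappa^+$ pairwise disjoint non-empty open sets, or it maps continuously onto $[0,1]^{\kappa^+}$.
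\end{theorem}

\subsection{A space of functions on a tree}\label{S:tree} Let $T$ be the set of $0$--$1$ sequences of countable length, called \emph{nodes}, and let $B$ be the set of those of length $\omega_1$, called \emph{branches}. We order $\Upsilon:=T\cup B$ by extension, denoted $\preceq$. We write $|s|$ for the length of $s$, and $s|\alpha$ for its initial segment of length $\min\{\alpha,|s|\}$. The \emph{path} to $s$ is $\{r\colon r\preceq s\}$ and the \emph{cone} above $s$ is $\{r\colon r\succeq s\}$. The set of nodes of successor length is $T^+$, and $t^-$ is the immediate predecessor of $t\in T^+$.

With the coarsest topology in which all paths are clopen, $\Upsilon$ is locally compact, Hausdorff, and scattered (\emph{cf.} \cite{Haydon}). Put
$$Z:=\{x\in C_0(\Upsilon)\colon x(\varnothing)=0\}.$$
The indicator functions $e_s$ of the sets $\{r\colon\varnothing\neq r\preceq s\}$ span a dense subset of $Z$, so $\dens Z=2^{\omega_1}$. If $K$ is the one-point compactification of $\Upsilon\setminus\{\varnothing\}$, then $Z$ is a hyperplane of $C(K)$. It is isomorphic to $C(K)$, because $K$ contains a non-trivial convergent sequence. Since $K$ is scattered, $Z^*=\ell_1(\Upsilon\setminus\{\varnothing\})$; thus functionals on $Z$ act on all bounded functions on $\Upsilon$. We write $\delta_s$ for evaluation at $s$, and
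$$J_t:=\delta_t-\delta_{t^-}\qquad(t\in T^+).$$

\begin{fact}\label{F:basic} Let $x\in Z$ and $\e>0$.
\begin{enumerate}
\item The set $\{|x|\geq\e\}$ is compact and is covered by finitely many paths. In particular, it contains finitely many branches.
\item Each path contains finitely many $t\in T^+$ with $|\langle J_t,x\rangle|\geq\e$. For $b\in B$ we have $x(b|\alpha)=x(b)$ for all large $\alpha<\omega_1$.
\item If $x(s)\neq0$, there is $t\in T^+$ with $t\preceq s$ and $\langle J_t,x\rangle\neq0$.
\end{enumerate}
\end{fact}
\begin{proof} For (i) and (ii), approximate $x$ by linear combinations of the $e_s$. For (iii), take the first $t\preceq s$ with $x(t)\neq0$; it belongs to $T^+$ by continuity.
\end{proof}

Let $M$ be a countable model and $\delta:=M\cap\omega_1$. All predecessors of a node in $M$ belong to $M$. So do the predecessors of length less than $\delta$ of a branch in $M$, and distinct branches in $M$ split below $\delta$. Therefore a point $s\notin M$ lies below at most one branch in $M$, and in that case $|s|\geq\delta$. For $x\in Z$ we may thus define a bounded function on $\Upsilon$ by
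$$x^M(s):=\begin{cases}x(s)&\text{if }s\in M,\\ x(b)&\text{if $s\notin M$ and $s\prec b\in B\cap M$,}\\0&\text{otherwise.}\end{cases}$$

\begin{fact}\label{F:model} If $x\in Z\cap M$, then $x^M=x$. Consequently, $|x(s)|\leq|x(s|\delta)|$ for all $s\in T$.
\end{fact}
\begin{proof} The equality is clear for $x=e_r$ with $r\in M$, and these vectors span a dense subset of a subspace containing $Z\cap M$. If $|s|>\delta$ and $x(s)\neq0$, then $s\prec b$ for a branch $b\in M$, and $x(s)=x(b)=x(s|\delta)$.
\end{proof}

Let $(s_\xi)_{\xi\in I}$ be a family of distinct points of $\Upsilon$, where $|I|=\omega_1$. We say that it \emph{converges} to a branch $b$ if $s_\xi\neq b$ for all $\xi$ and each node below $b$ lies below all but countably many $s_\xi$. We call it \emph{dispersed} if every branch has a predecessor that lies below only countably many $s_\xi$. Both properties pass to uncountable subfamilies.

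\begin{lemma}\label{L:families} ${}$
\begin{enumerate}
\item Every family of $\omega_1$ points of $\Upsilon$ has an uncountable subfamily that is constant, convergent, or dispersed.
\item Given two dispersed families, there are incomparable nodes $p,p'$ such that $p$ lies below uncountably many members of the first and $p'$ lies below uncountably many members of the second.
\end{enumerate}
\end{lemma}
\begin{proof} (i) We may assume that the points are distinct. If the family is not dispersed, there is a branch $b$ for which we can choose distinct $\xi_\alpha$ with $b|\alpha\preceq s_{\xi_\alpha}\neq b$, for all $\alpha<\omega_1$. This subfamily converges to $b$.

(ii) For a dispersed family, let $R$ be the set of nodes lying below uncountably many of its members. We claim that $R$ is not a chain. Otherwise $R$ is countable, by dispersedness, and so is the set of minimal nodes outside $R$. Each of these lies below countably many $s_\xi$. Hence all but countably many $s_\xi$ belong to $R$, which is impossible because they are distinct.

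Now let $R,R'$ correspond to the two families and take incomparable $p_1,p_2\in R$. The nodes comparable with both $p_1$ and $p_2$ form a chain, so some $p'\in R'$ is incomparable with one of them.
\end{proof}

\section{Combinatorial analysis}\label{S:comb}
In this section we prove Theorem A. Fix a norming functional $\p_x$ for each non-zero $x\in X$, and let $\p_0:=0$. For $A\subseteq X$, let $\langle A\rangle$ be the set of linear combinations of elements of $A$ with rational (or Gaussian rational) coefficients. The first lemma is the ramification step from the proof of the Erd\H{o}s--Rado theorem (\emph{cf.} \cite{EHMR}).

\begin{lemma}\label{L:ramify} Let $\theta$ be infinite and $|X|>2^\theta$. There are distinct vectors $(x_\alpha)_{\alpha<\theta^+}$ and scalars $c(\gamma,\alpha)$ such that
\begin{enumerate}
\item $\langle\p_{x_\alpha-x_\beta},x_\gamma\rangle=c(\gamma,\alpha)$ whenever $\gamma<\alpha<\beta$;
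\item $\langle\p_w,x_\alpha-x_\beta\rangle=0$ whenever $\alpha<\beta$ and $w\in\langle\{x_\gamma\}_{\gamma<\alpha}\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof} Call the \emph{type} of $z$ over $A$ the pair of functions
$$w\mapsto\langle\p_w,z\rangle\quad(w\in\langle A\rangle),\qquad(a,a')\mapsto\langle\p_{a-z},a'\rangle\quad(a,a'\in A).$$
If $|A|\leq\theta$, there are at most $2^\theta$ types over $A$. Since $(2^\theta)^\theta=2^\theta$, a closing-off argument of length $\theta^+$ gives $D\subseteq X$ with $|D|\leq2^\theta$ and the following property: for every $A\subseteq D$ with $|A|\leq\theta$, each type over $A$ realised in $X\setminus A$ is realised in $D\setminus A$.

Fix $x\in X\setminus D$. Choose recursively $x_\alpha\in D\setminus\{x_\gamma\}_{\gamma<\alpha}$ with the same type as $x$ over $\{x_\gamma\}_{\gamma<\alpha}$. Then (ii) holds, and (i) holds with $c(\gamma,\alpha):=\langle\p_{x_\alpha-x},x_\gamma\rangle$.
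\end{proof}

We do not need a set on which $c$ is constant. A weaker pattern suffices, and it is cheaper to obtain.

\begin{lemma}\label{L:pairs} Let $\kappa$ be infinite, $\theta>\cc$, and $\theta^\kappa=\theta$. Given scalars $c(\gamma,\alpha)$ for $\gamma<\alpha<\theta^+$, there are ordinals $\alpha_\xi<\beta_\xi<\theta^+$ $(\xi<\kappa^+)$ such that
$$\beta_\xi<\alpha_\eta\quad\text{and}\quad c(\alpha_\xi,\alpha_\eta)=c(\beta_\xi,\alpha_\eta)\qquad(\xi<\eta).$$
\end{lemma}
\begin{proof} For $A\subseteq\theta^+$ with $|A|\leq\kappa$ and a scalar function $g$ on $A$, put
$$R(A,g):=\{\alpha<\theta^+\colon\alpha>\sup A\text{ and }c(\gamma,\alpha)=g(\gamma)\text{ for all }\gamma\in A\}.$$
For each $\delta<\theta^+$ there are at most $\theta$ pairs $(A,g)$ with $A\subseteq\delta$. Hence there is $\delta<\theta^+$ of cofinality $\kappa^+$ such that every such pair satisfies either $R(A,g)\subseteq\delta$ or $|R(A,g)\cap\delta|=\theta$.

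Suppose that $\alpha_\xi,\beta_\xi<\delta$ have been chosen for $\xi<\eta$. Let $A$ be the set of these ordinals and let $g:=c(\cdot,\delta)$ on $A$. Then $\delta\in R(A,g)$, so $|R(A,g)\cap\delta|=\theta>\cc$. We may therefore choose $\alpha_\eta<\beta_\eta$ in $R(A,g)\cap\delta$ with $c(\alpha_\eta,\delta)=c(\beta_\eta,\delta)$. For $\xi<\eta$ we obtain
$$c(\alpha_\xi,\alpha_\eta)=c(\alpha_\xi,\delta)=c(\beta_\xi,\delta)=c(\beta_\xi,\alpha_\eta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem A] In case (i) take $\kappa=\omega$ and $\theta=\cc^+$; in case (ii) take $\theta=2^\kappa$. Then $\theta>\cc$, $\theta^\kappa=\theta$, and $|X|>2^\theta$. Apply the two lemmas and put $u_\xi:=x_{\alpha_\xi}-x_{\beta_\xi}$. For $\xi<\eta$,
$$\langle\p_{u_\eta},u_\xi\rangle=c(\alpha_\xi,\alpha_\eta)-c(\beta_\xi,\alpha_\eta)=0,$$
while $\langle\p_{u_\xi},u_\eta\rangle=0$ by Lemma \ref{L:ramify}(ii). So $\{u_\xi/\|u_\xi\|;\p_{u_\xi}\}_{\xi<\kappa^+}$ is an Auerbach system.

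Let $Y$ be its closed span. By Lemma \ref{L:ramify}(ii), $\|w+w'\|\geq\|w\|$ whenever $w$ is in the span of $\{u_\xi\}_{\xi<\eta}$ and $w'$ is in the span of $\{u_\xi\}_{\xi\geq\eta}$. Thus $(u_\xi)$ is a monotone transfinite Schauder basis of $Y$. Its coordinate functionals are multiples of the restrictions of the $\p_{u_\xi}$, so these separate the points of $Y$.
\end{proof}

\section{A variational approach}\label{S:var}
In a WLD space each functional vanishes on all but countably many vectors of an M-basis, and this is what drives the proof of Theorem \ref{T:WLD}. In $\ell_1(\kappa^+)$ we use Ekeland's principle to find vectors with so many norming functionals that a suitable one can be selected.

\begin{proof}[Proof of Theorem B(i)] Let $\|\cdot\|$ be an equivalent norm on $\ell_1(\kappa^+)$, with unit vector basis $(e_\alpha)$. We first apply James' blocking argument \cite{James}. The infimum of $\|z\|$ over the finitely supported $z$ with $\|z\|_1=1$ and support in $[\alpha,\kappa^+)$ is non-decreasing in $\alpha$. Hence it is eventually equal to some $c>0$. Passing to the span of $\kappa^+$ successive such vectors of norm at most $\frac{10}{9}c$ and rescaling, we may assume that
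$$\tfrac9{10}\|x\|_1\leq\|x\|\leq\|x\|_1.$$

For $\alpha<\kappa^+$, consider on $\ell_1(\kappa^+\setminus\{\alpha\})$ the continuous function
$$\Psi(w):=\|e_\alpha+w\|-\tfrac12\|w\|_1\geq\tfrac9{10}+\tfrac4{10}\|w\|_1.$$
Ekeland's principle \cite{Ekeland} gives $w_\alpha$ such that $\Psi(w_\alpha)\leq\Psi(0)\leq1$ and $\Psi(w)\geq\Psi(w_\alpha)-\frac14\|w-w_\alpha\|_1$ for all $w$. In particular, $\|w_\alpha\|_1\leq\frac14$. Let $u_\alpha:=e_\alpha+w_\alpha$, and let $S_\alpha$ be its support. Taking $w=w_\alpha+v$, we get
$$\|u_\alpha+v\|\geq\|u_\alpha\|+\tfrac14\|v\|_1\qquad\text{whenever $v$ vanishes on $S_\alpha$.}$$

Let $H$ be given by Theorem \ref{T:Hajnal}. For $\alpha\in H$ and finitely many scalars $a_\beta$, indexed by $\beta\in H\setminus\{\alpha\}$, we have
$$\Big\|u_\alpha+\sum a_\beta u_\beta\Big\|\geq\Big\|u_\alpha+\sum a_\beta e_\beta\Big\|-\tfrac14\sum|a_\beta|\geq\|u_\alpha\|.$$
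By the Hahn--Banach theorem, $u_\alpha$ has a norming functional that vanishes on the other $u_\beta$, $\beta\in H$. Finally, $(u_\alpha)_{\alpha\in H}$ is equivalent to the basis of $\ell_1(H)$. After normalisation, it is therefore an Auerbach basis of its closed span.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)] The weight of $K$ equals $\dens C(K)$, so Theorem \ref{T:Sap} applies. In its first alternative $C(K)$ contains $c_0(\kappa^+)$, and we use Theorem \ref{T:WLD}. In the second, $C(K)$ contains $C([-1,1]^{\kappa^+})$, where the coordinate functions span a copy of $\ell_1(\kappa^+)$, and we use (i).
\end{proof}

\section{A renorming of a tree space with no uncountable Auerbach systems}\label{S:example}
We now prove Theorem C by renorming the space $Z$ of Section \ref{S:tree}. The norm depends on functionals
$$\gamma_t\in\ell_1(T),\qquad\|\gamma_t\|_1\leq\tfrac14\qquad(t\in T^+).$$
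We first describe the norming functionals for an arbitrary choice of these parameters. We then choose the parameters, which is the only place where CH is used, and complete the proof.

\subsection{The norms and their norming functionals} Let $\Lambda:=\{0\}\cup\{\pm2^{-n}\colon n\geq4\}$. For $t\in T^+$ and $\lambda\in\Lambda$, put
$$h_{t,\lambda}:=\lambda J_t+\lambda|\lambda|\gamma_t,$$
so that $\|h_{t,\lambda}\|_1\leq\frac17$. We define a family $\mathcal F$ of sublinear functions $f$ on $Z$, each with a \emph{principal part} $p$. In both cases below, $t\in T^+$, $\tau=\pm1$, and $\lambda\in\Lambda$.\smallskip

\noindent\emph{Type I.} Here $p(x):=\sup_{s\succeq t}\tau x(s)$ and
$$f(x):=(1-\lambda^2)p(x)+\langle h_{t,\lambda},x\rangle.$$

\noindent\emph{Type II.} Given also a branch $b\succ t$ and $\rho\in\Lambda$ with $\rho\geq0$, let $p(x):=\tau(x(t^-)-x(b))$ and
$$f(x):=(1-\rho^2-\rho^2\lambda^2)p(x)-\rho\tau x(b)+\rho^2\langle h_{t,\lambda},x\rangle.$$

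A function of type I rewards a jump on the way to a large value of $x$. A function of type II rewards the jump by which $x$ leaves a maximum along a branch on which $x$ is eventually non-zero.

\begin{definition} For $x\in Z$, let $\nn x:=\sup_{f\in\mathcal F}f(x)$.
\end{definition}

Changing the signs of $\tau$ and $\lambda$ shows that $\nn{-x}=\nn x$. Every $f\in\mathcal F$ is $3$-Lipschitz for $\|\cdot\|_\infty$, and $\|x\|_\infty\leq\nn x\leq3\|x\|_\infty$. So $\nn\cdot$ is an equivalent norm. Using functions of type II with $\lambda=0$, first with $\rho=0$ and then with $t^-=\varnothing$, we get
\begin{equation}\label{E:lower}
|x(s)-x(b)|\leq\nn x,\qquad(1+\rho-\rho^2)|x(b)|\leq\nn x\qquad(s\prec b\in B,\ 0\leq\rho\in\Lambda).
\end{equation}

Let $f^0$ be obtained from $f$ by replacing $\lambda$ with $0$. With the convention that $\rho=1$ for type I, we have in both cases
\begin{equation}\label{E:gain}
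f(x)-f^0(x)=\rho^2\big(\langle h_{t,\lambda},x\rangle-\lambda^2p(x)\big).
\end{equation}

\begin{lemma}\label{L:finite} Let $\|x\|_\infty=1$. There is $d>0$ such that only finitely many $f\in\mathcal F$ satisfy $f(x)>\nn x-d$. Each of them has $p(x)\geq\frac34$, $\rho>0$, and $\lambda\langle J_t,x\rangle>0$.
\end{lemma}
\begin{proof} We start with three estimates. Since $p(x)\leq2$, \eqref{E:gain} gives
\begin{equation}\label{E:improve}
f(x)-f^0(x)\geq\rho^2\big(\lambda\langle J_t,x\rangle-3\lambda^2\big).
\end{equation}
Next, suppose that $f(x)\geq1$. The terms of $f(x)$ other than the multiple of $p(x)$ add up to at most $\frac17$, so $p(x)\geq\frac34$. Then \eqref{E:gain} gives
\begin{equation}\label{E:upper}
f(x)-f^0(x)\leq\rho^2\lambda\langle J_t,x\rangle.
\end{equation}
If moreover $f$ is of type II, then $\langle h_{t,\lambda},x\rangle<p(x)\leq1-\tau x(b)$. Hence $f(x)\leq p(x)-\rho\tau x(b)\leq1-(1+\rho)\tau x(b)$, and so
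\begin{equation}\label{E:branch}
-\tau x(b)\geq\tfrac12(f(x)-1).
\end{equation}

Put $a:=\sup_{f\in\mathcal F}f^0(x)\geq1$. We claim that $a<\nn x$. By \eqref{E:improve}, it suffices to find $f$ with $f^0(x)=a$, $\rho>0$, and $\langle J_t,x\rangle\neq0$, and then to take a small $\lambda$ of the right sign. If $a=1$, choose $s$ and $\tau$ with $\tau x(s)=1$, and choose $t\preceq s$ by Fact \ref{F:basic}(iii). The corresponding function of type I is as required.

If $a>1$, then $a$ is approached by functions of type II. By \eqref{E:branch} and Fact \ref{F:basic}(i), it is approached with a single pair $(b,\tau)$, and $\tau x(b)<0$. The continuous function $s\mapsto\tau(x(s)-x(b))$ on the path to $b$ has a positive maximum $p_0$ and is eventually zero. So there is a last node at which it equals $p_0$. Let $t$ be the successor of that node on the path to $b$; then $\langle J_t,x\rangle\neq0$. Finally, $a$ is the maximum of $(1-\rho^2)p_0+\rho|x(b)|$ over $0\leq\rho\in\Lambda$, and this is attained at some $\rho>0$. The claim follows.

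Let $d:=(\nn x-a)/2$ and suppose that $f(x)>\nn x-d=a+d$. By \eqref{E:upper},
$$\rho^2\lambda\langle J_t,x\rangle>d.$$
This gives the asserted signs. It also leaves finitely many values of $\rho$ and $\lambda$, and implies $|\langle J_t,x\rangle|>d$. For type I, the node $t$ lies below a point of $\{|x|\geq\frac34\}$. For type II, it lies below a branch $b$ with $|x(b)|\geq d/2$, by \eqref{E:branch}. By Fact \ref{F:basic}, there are finitely many possibilities for $b$ and $t$.
\end{proof}

For $x\in Z$, $t\in T^+$, and $\tau=\pm1$, let
$$K(x,t,\tau):=\Big\{s\succeq t\colon\tau x(s)=\sup_{r\succeq t}\tau x(r)\Big\}.$$

\begin{proposition}\label{P:norming} Let $\|x\|_\infty=1$ and let $\p$ be a norming functional for $x$ in $(Z,\nn\cdot)$. Then
\begin{equation}\label{E:decomp}
\p=\mu+\sum_{t\in F}d_t\gamma_t,\qquad\mu=\sum_{q\in Q}a_q\delta_q+\sum_{(t,\tau)\in P}\tau\nu_{t,\tau},
\end{equation}
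where $F\subseteq T^+$, $Q\subseteq\Upsilon$, and $P\subseteq F\times\{\pm1\}$ are finite sets, and
\begin{enumerate}
\item $F\neq\varnothing$ and $d_t\neq0$ for all $t\in F$;
\item for $(t,\tau)\in P$, the measure $\nu_{t,\tau}$ is positive and is carried by $K(x,t,\tau)$, which is contained in $\{|x|\geq\frac34\}$;
\item if $M$ is a countable model containing $F$ and $(\gamma_t)_{t\in T^+}$, then $\langle\p,x^M\rangle>0$.
\end{enumerate}
\end{proposition}
\begin{proof} By Lemma \ref{L:finite}, near $x$ the norm is the maximum of finitely many members of $\mathcal F$. Hence $\p$ is a finite convex combination, with positive weights, of subgradients $\ell$ at $x$ of functions $f\in\mathcal F$ with $f(x)=\nn x$. Each such $\ell$ satisfies $\langle\ell,x\rangle=\nn x$. For type II we have $\ell=f$. For type I, as $p(x)>0$,
$$\ell=(1-\lambda^2)\tau\nu+h_{t,\lambda},$$
where $\nu$ is a probability measure on $K(x,t,\tau)$.

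Let $F$ be the set of nodes $t$ of the functions that occur. Collecting terms gives \eqref{E:decomp} and (ii). The number $d_t$ is a sum of non-zero terms, all with the sign of $\langle J_t,x\rangle$, by Lemma \ref{L:finite}. This gives (i).

For (iii), it suffices to prove that $\langle\ell,x-x^M\rangle<\nn x$ for each $\ell$. Since $t\in M$, the node $t^-$ and the support of $\gamma_t$ are in $M$, so $\langle h_{t,\lambda},x-x^M\rangle=0$. By \eqref{E:lower} and the definition of $x^M$, we have $|x-x^M|\leq\nn x$ everywhere. For type I we deduce, as $\lambda\neq0$, that
$$\langle\ell,x-x^M\rangle\leq(1-\lambda^2)\nn x<\nn x.$$
For type II, $x^M(b)$ is either $x(b)$ or $0$. Since $\rho\lambda\neq0$, \eqref{E:lower} yields
$$\langle\ell,x-x^M\rangle\leq(1+\rho-\rho^2-\rho^2\lambda^2)|x(b)|<\nn x.\qedhere$$
\end{proof}

\subsection{The choice of the parameters} There are $2^{\omega_1}$ sequences in $Z$, too many to be treated one at a time. We diagonalise instead against countable descriptions of them.

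\begin{definition} A \emph{probe} consists of an ordinal $\delta<\omega_1$, a sequence of positive numbers $\e_n\to0$, a bounded sequence $(\psi_n)$ in $\ell_1(T)$, and a sequence of countably supported functions $g_n\colon T\to[0,2]$ that tends to $0$ pointwise. A vector $y\in Z$ \emph{fits the probe at $n$} if
$$\langle\psi_n,y\rangle\geq1\qquad\text{and}\qquad|y(s)|\leq g_n(s|\delta)\quad(s\in T).$$
\end{definition}

\begin{lemma}[CH]\label{L:CH} There are an enumeration $T^+=\{t_\alpha\}_{\alpha<\omega_1}$ and parameters $(\gamma_t)_{t\in T^+}$ such that, for every probe, the following holds for all sufficiently large $\alpha<\omega_1$. Given $\sigma=\pm1$, $k\in\mathbb N$, and a finite set $G\subseteq\{t_\beta\}_{\beta<\alpha}$, there is $n$ such that every $y$ fitting the probe at $n$ satisfies
\begin{equation}\label{E:generic}
\sigma\langle\gamma_{t_\alpha},y\rangle>k\Big(\e_n+\sum_{t\in G}|\langle\gamma_t,y\rangle|\Big).
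\end{equation}
\end{lemma}
\begin{proof} There are $\cc$ nodes and $\cc$ probes. Enumerate $T^+$ and the probes in type $\omega_1$, and define $\gamma_{t_\alpha}$ by recursion on $\alpha$. At stage $\alpha$, list in a sequence all tasks consisting of a probe of index at most $\alpha$ and data $\sigma,k,G$ as above. Let $C_i\geq1$ bound the norms of the functionals in the probe of the $i$-th task. Choose $r_i>0$ such that
$$\sum_ir_iC_i\leq\tfrac14\qquad\text{and}\qquad\sum_{l>i}r_lC_l\leq\tfrac14r_i\quad\text{for all }i.$$

We shall put $\gamma_{t_\alpha}:=\sum_i\chi_i$, where $\|\chi_i\|_1\leq r_iC_i$. Suppose that $\chi_l$ has been chosen for $l<i$, and consider the $i$-th task. For every $\chi\in\ell_1(T)$ and every $y$ fitting its probe at $n$,
$$|\langle\chi,y\rangle|\leq\sum_{s\in T}|\chi(s)|\,g_n(s|\delta).$$
The right-hand side tends to $0$, by dominated convergence. So there is $n$ such that every $y$ fitting the probe at $n$ satisfies
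$$\Big|\Big\langle\sum_{l<i}\chi_l,y\Big\rangle\Big|+k\Big(\e_n+\sum_{t\in G}|\langle\gamma_t,y\rangle|\Big)<\tfrac12r_i.$$
Put $\chi_i:=\sigma r_i\psi_n$. For such $y$ we have $\sigma\langle\chi_i,y\rangle\geq r_i$, and the later terms contribute at most $\frac12r_i$ in absolute value, because $|y|\leq2$ on $T$. This proves \eqref{E:generic}.
\end{proof}

\subsection{The absence of uncountable Auerbach systems} Since $Z$ is isomorphic to $C(K)$, and $2^{\omega_1}=2^{\cc}$ under CH, the next result implies Theorem C.

\begin{theorem}[CH] With the parameters of Lemma \ref{L:CH}, the space $(Z,\nn\cdot)$ contains no uncountable Auerbach system.
\end{theorem}
\begin{proof} Suppose otherwise. After rescaling, we have vectors $(u_\xi)_{\xi<\omega_1}$ with $\|u_\xi\|_\infty=1$, and norming functionals $\p_\xi$ with $\langle\p_\eta,u_\xi\rangle=0$ for $\xi\neq\eta$. Decompose each $\p_\xi$ as in Proposition \ref{P:norming}, adding the index $\xi$ to the notation, and write $K_\xi(t,\tau):=K(u_\xi,t,\tau)$. There are an uncountable $I\subseteq\omega_1$ and $m\in\mathbb N$ such that, for $\xi\in I$:
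\begin{itemize}
\item the sets $F_\xi$ and $Q_\xi$ form $\Delta$-systems with roots $F$ and $Q$, and the set $P:=P_\xi\cap(F\times\{\pm1\})$ does not depend on $\xi$;
\item $1/m\leq|d_{\xi,t}|\leq m$ for $t\in F_\xi$, and $\sum_q|a_{\xi,q}|+\sum_{(t,\tau)}\|\nu_{\xi,t,\tau}\|_1\leq m$;
\item $Q_\xi\cup\{|u_\xi|\geq\frac34\}$ is covered by $m$ paths.
\end{itemize}
Models below are assumed to contain all the objects fixed before them.\smallskip

\noindent\emph{Step 1: we may assume that $F_\xi\neq F$ for all $\xi\in I$.} Suppose that $I_0:=\{\xi\in I\colon F_\xi=F\}$ is uncountable. Take a countable model $M$ and $\eta\in I_0\setminus M$. By elementarity, the values of $u_\eta$ on any finite subset of $\Upsilon\cap M$ can be approximated by those of some $u_\xi$ with $\xi\in M$. So there are $\xi_n\in M$ such that $u_{\xi_n}\to u_\eta$ pointwise on $\Upsilon\cap M$. By Fact \ref{F:model}, $u_{\xi_n}\to u_\eta^M$ pointwise on $\Upsilon$. Dominated convergence gives
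$$\langle\p_\eta,u_\eta^M\rangle=\lim_n\langle\p_\eta,u_{\xi_n}\rangle=0,$$
contrary to Proposition \ref{P:norming}(iii). Thus $I_0$ is countable, and we discard it.\smallskip

\noindent\emph{Step 2: control of the sets $K_\xi(t,\tau)$ along branches.} For $(t,\tau)\in P$, let $W_I(t,\tau)$ be the set of nodes that belong to $K_\xi(t,\tau)$ for uncountably many $\xi\in I$. Call a triple $(b,t,\tau)$ \emph{heavy for $I$} if $W_I(t,\tau)$ contains uncountably many predecessors of the branch $b$. We show that, after shrinking $I$,
\begin{equation}\label{E:heavy}
\text{a triple that is heavy for $I$ is heavy for every uncountable subset of $I$.}
\end{equation}

Say that $I$ \emph{follows} $b$ if, for each $\alpha<\omega_1$, all but countably many $\xi\in I$ satisfy $|u_\xi(b|\beta)|\geq\frac34$ for some $\beta\in[\alpha,\omega_1)$. This property passes to uncountable subsets. Since $\{|u_\xi|\geq\frac34\}$ is covered by $m$ paths, an uncountable subset of $I$ follows at most $m$ branches. Replace $I$ with an uncountable subset that follows as many branches as possible.

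If $(b,t,\tau)$ is heavy for $I$, choose distinct $\xi_\alpha\in I$ such that $K_{\xi_\alpha}(t,\tau)$ contains a predecessor of $b$ of length at least $\alpha$. The set $\{\xi_\alpha\}_{\alpha<\omega_1}$ follows $b$, so $I$ does too, by maximality. Thus there are finitely many heavy triples. Shrinking $I$ creates no new ones, so an uncountable subset with the least number of them satisfies \eqref{E:heavy}. From now on $I$ is fixed.\smallskip

\noindent\emph{Step 3: test vectors.} Let $N:=2m+1$. We next construct vectors on which the parts $\mu_\eta$ admit a small upper bound.

\begin{claim*} Let $H\subseteq\Upsilon$ be finite and $0<\e\leq1$. There are $y_1,\dots,y_N\in Z$ with $\|y_j\|_\infty\leq2$, and $\psi\in\ell_1(T)$ with $\|\psi\|_1\leq3N$, such that
\begin{enumerate}
\item $|y_j|\leq\e$ on $H$ and $\langle\psi,y_j\rangle\geq1$, for every $j$;
\item for all but countably many $\eta\in I$, there is $j$ with $\langle\p_\eta,y_j\rangle=0$ and $\langle\mu_\eta,y_j\rangle\leq6m\e$.
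\end{enumerate}
\end{claim*}

\begin{proof}[Proof of the Claim] We may assume that $Q\subseteq H$. Choose an uncountable $I'\subseteq I$, rationals $c_1,\dots,c_k$, and points $s^i_\xi\in\Upsilon$ such that the vectors
$$w_\xi:=\sum_{i=1}^kc_ie_{s^i_\xi}\qquad(\xi\in I')$$
satisfy $\|u_\xi-w_\xi\|_\infty\leq\e$. Shrink $I'$ so that each of the finitely many numbers $u_\xi(s)$, for $s\in H$, and $\sup_{s\succeq t}\tau u_\xi(s)$, for $(t,\tau)\in P$, varies by at most $\e$ as $\xi$ ranges over $I'$. By Lemma \ref{L:families}(i), we may also assume that each family $(s^i_\xi)_{\xi\in I'}$ is constant, convergent to a branch $b_i$, or dispersed. We apply these adjectives to the index $i$.

Let $B_0$ be the finite set of the branches $b_i$. After discarding countably many elements of $I'$, we can fix $\alpha<\omega_1$ such that, for $b\in B_0$:
\begin{itemize}
\item[(a)] the nodes $b|\alpha$ are pairwise distinct;
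\item[(b)] $b|\alpha\preceq s^i_\xi$ if and only if the $i$-th family converges to $b$ or is constantly $b$;
\item[(c)] if $(t,\tau)\in P$ and $b|\beta\in W_I(t,\tau)$ for some $\beta\geq\alpha$, then $(b,t,\tau)$ is heavy.
\end{itemize}
For convergent $i$, let $\beta^i_\xi$ be the length of the longest common initial segment of $s^i_\xi$ and $b_i$. Let $R_\xi\subseteq[\alpha,\omega_1)$ be the smallest interval containing all $\beta^i_\xi$. Any given countable ordinal lies below all but countably many $R_\xi$. (If there is no convergent index, everything concerning $B_0$ and $R_\xi$ is vacuous.) By (b), for each $b\in B_0$ there are numbers $v_b,v_b'$, independent of $\xi$, such that
\begin{equation}\label{E:plateau}
w_\xi(b|\beta)=\begin{cases}v_b&\text{if }\alpha\leq\beta\leq\min R_\xi,\\v'_b&\text{if }\max R_\xi<\beta\leq\omega_1.\end{cases}
\end{equation}

Suppose that $b\in B_0$ and $(b,t,\tau)$ is heavy. By \eqref{E:heavy}, there is $\beta\geq\alpha$ such that $b|\beta\in K_\xi(t,\tau)$ for uncountably many $\xi\in I'$. One of these has $\beta\leq\min R_\xi$, and for it $\sup_{s\succeq t}\tau u_\xi(s)\leq\tau v_b+\e$. Consequently,
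\begin{equation}\label{E:top}
\tau w_\zeta(s)\leq\tau v_b+3\e\qquad(\zeta\in I',\ s\succeq t).
\end{equation}
Taking $s=b$, we see in particular that $\tau v_b'\leq\tau v_b+3\e$.

Next we separate the dispersed indices. Start with $N$ copies of $I'$, and apply Lemma \ref{L:families}(ii) in turn to each pair of copies and each pair of dispersed indices, shrinking the copies every time. This gives uncountable sets $I_1,\dots,I_N\subseteq I'$ and nodes $p^i_j$, for dispersed $i$, such that $p^i_j\preceq s^i_\xi$ for $\xi\in I_j$, and $p^i_j$, $p^{i'}_{j'}$ are incomparable whenever $j\neq j'$.

Fix $L\geq4/\e$. Choose distinct indices $\xi(j,l)\in I_j$, for $1\leq j\leq N$ and $0\leq l\leq L$, so that the intervals $R_{\xi(j,l)}$ are pairwise disjoint and increase with $l$. Put
$$y_j:=u_{\xi(j,0)}-\frac1L\sum_{l=1}^Lu_{\xi(j,l)},\qquad z_j:=w_{\xi(j,0)}-\frac1L\sum_{l=1}^Lw_{\xi(j,l)}.$$
Then $\|y_j\|_\infty\leq2$, $|y_j|\leq\e$ on $H$, and $\|y_j-z_j\|_\infty\leq2\e$. The functional $\sum_j\p_{\xi(j,0)}$ has $\ell_1$-norm at most $3N$ and takes the value $\nn{u_{\xi(j,0)}}\geq1$ at $y_j$. Move its mass at each branch $b$ to a node below $b$ at which all the $y_j$ have the same values as at $b$. We obtain $\psi\in\ell_1(T)$ as in (i).

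It remains to prove (ii). Define the following sets:
\begin{itemize}
\item $D_j$ is the union of the cones above the nodes $p^i_j$, for dispersed $i$;
\item $E_j$ is the set of $r$ such that $r\preceq s^i_{\xi(j,l)}$ and $r\not\preceq b_i$, for some $l$ and some convergent $i$;
\item $\Sigma$ is the countable set of nodes $b|\beta$ with $b\in B_0$ and $\alpha\leq\beta\leq\max_{j,l}\max R_{\xi(j,l)}$.
\end{itemize}
The coefficients $1,-\frac1L,\dots,-\frac1L$ add up to zero. So constant indices contribute nothing to $z_j$, dispersed ones contribute only on $D_j$, and convergent ones only on $E_j\cup\Sigma$. Hence
\begin{equation}\label{E:support}
|y_j|\leq2\e\quad\text{outside }D_j\cup E_j\cup\Sigma.
\end{equation}
A path meets at most one of the sets $D_j$. It also meets at most one of the sets $E_j$. Indeed, a path meeting $E_j$ contains $b|\alpha$ for some $b\in B_0$, which is unique by (a), and it leaves $b$ at a level belonging to one of the intervals $R_{\xi(j,l)}$.

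We now show that, for $(t,\tau)\in P$,
\begin{equation}\label{E:onesided}
\tau y_j\leq6\e\quad\text{on }\Sigma\cap W_I(t,\tau).
\end{equation}
Let $s=b|\beta$ be in this set. Then $s\succeq t$, and $(b,t,\tau)$ is heavy by (c). If $\beta\leq\min R_{\xi(j,1)}$, then $w_{\xi(j,l)}(s)=v_b$ for all $l\geq1$, so $\tau z_j(s)\leq3\e$ by \eqref{E:top}. Otherwise $w_{\xi(j,0)}(s)=v_b'$, and \eqref{E:plateau} shows that $w_{\xi(j,l)}(s)\in\{v_b,v_b'\}$ for all $l\geq1$ with at most one exception. Since $\|w_\xi\|_\infty\leq2$, we get $\tau z_j(s)\leq3\e+4/L\leq4\e$. In both cases \eqref{E:onesided} follows.

The set $\Sigma$ and the set of predecessors of its elements are countable. Therefore all but countably many $\eta\in I$ differ from every $\xi(j,l)$ and have these three properties:
\begin{itemize}
\item $Q_\eta\setminus Q$ is disjoint from $\Sigma$;
\item the cones above the nodes of $F_\eta\setminus F$ are disjoint from $\Sigma$;
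\item $K_\eta(t,\tau)\cap\Sigma\subseteq W_I(t,\tau)$ for all $(t,\tau)\in P$.
\end{itemize}
Fix such an $\eta$. As $N>2m$, there is $j$ such that $D_j\cup E_j$ misses the $m$ paths covering $Q_\eta\cup\{|u_\eta|\geq\frac34\}$. By \eqref{E:support} and the inclusion $Q\subseteq H$, we have $|y_j|\leq2\e$ on $Q_\eta$. By \eqref{E:support} and \eqref{E:onesided}, we have $\tau y_j\leq6\e$ on $K_\eta(t,\tau)$ for every $(t,\tau)\in P_\eta$. The measures $\nu_{\eta,t,\tau}$ are positive, so $\langle\mu_\eta,y_j\rangle\leq6m\e$. Finally, $\langle\p_\eta,y_j\rangle=0$ by biorthogonality.
\end{proof}

\noindent\emph{Step 4: conclusion.} Take a countable model $M$ and let $\delta:=M\cap\omega_1$. Write $\Upsilon\cap M$ as an increasing union of finite sets $H_n$. By elementarity, the Claim for $H_n$ and $1/n$ is witnessed by some $y_{n,1},\dots,y_{n,N}$ and $\psi_n$ in $M$. Put $\e_n:=6m/n$ and
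$$g_n(s):=\begin{cases}\max_j|y_{n,j}(s)|&\text{if }|s|\leq\delta,\\0&\text{if }\delta<|s|<\omega_1.\end{cases}$$
By Fact \ref{F:model}, each $g_n$ is supported by the countable set $(T\cap M)\cup\{b|\delta\colon b\in B\cap M\}$. By the same fact and the choice of $H_n$, we have $g_n\to0$ pointwise. So these data form a probe, and every $y_{n,j}$ fits it at $n$, again by Fact \ref{F:model}.

The sets $F_\eta\setminus F$ are non-empty and pairwise disjoint. Hence we can choose $\eta\in I$ satisfying clause (ii) of the Claim for every $n$, and such that the last element $t^*$ of $F_\eta$, in the enumeration of $T^+$, is late enough for Lemma \ref{L:CH} to apply to our probe. Apply that lemma with
$$\sigma:=-\operatorname{sgn}d_{\eta,t^*},\qquad k:=m^2,\qquad G:=F_\eta\setminus\{t^*\},$$
and let $n$ be the resulting integer. Let $y$ be the vector $y_{n,j}$ that clause (ii) of the Claim provides for $\eta$. By \eqref{E:decomp} and \eqref{E:generic},
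$$0=\langle\p_\eta,y\rangle\leq\e_n+m\sum_{t\in G}|\langle\gamma_t,y\rangle|-\frac1m\,\sigma\langle\gamma_{t^*},y\rangle<0.$$
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary D] Under CH we have $2^{\cc}=2^{\omega_1}$ and $2^{\cc^+}=2^{\omega_2}$. The upper bounds are Theorem B(ii), with $\kappa=\omega_1$, and Theorem A(i). They are attained by the space in Theorem C. Its subspaces give examples of all smaller uncountable densities.
\end{proof}

\end{document}
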